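# PROJECTIVE NORMALITY AND SEVERI VARIETIES IN GRASSMANNIANS

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Let $X$ be a smooth subvariety of the Grassmannian of $k$-planes in $\mathbf P^N$, of codimension less than $N/2$ if $k=1$ and less than $N-1$ if $k\ge2$. We prove that the $k$-planes of $X$ sweep out a smooth complete intersection, and that $X$ is projectively normal with respect to the universal bundle. In particular, $X$ is not projected from a bigger Grassmannian. For $k\ge2$ the bound is optimal in every Grassmannian. For $k=1$ there are exactly two projected varieties of codimension $N/2$: a conic, and a sevenfold defined by the octonions.

## 0. Introduction.

Hartshorne conjectured in [H] that smooth subvarieties of small codimension of $\mathbf P^N$ are complete intersections, and hence projectively normal. Zak proved the linear part of this prediction: a smooth variety of codimension less than $(N+2)/3$ is linearly normal. He also showed that exactly four projected varieties lie on the boundary, the first one being Severi's Veronese surface (see [Z]).

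In [Ar1], Arrondo proposed to develop such a theory for Grassmannians. He characterized the Veronese variety among the $n$-dimensional families of lines that project from $G(1,2n+1)$ to $G(1,n+1)$, assuming that the union of the lines has the expected dimension. Further results of this kind are in [ASU] and [A-P]. A family of small codimension is very far from satisfying that assumption. The sharp linear normality bound was found in [Ar2] for $G(N-1,N)$ and $G(N-2,N)$. The method there rests on classifying varieties with many linear spaces, and the remaining values of $k$ were left as a problem.

Here we treat all Grassmannians, and all degrees at once. Let $E$ be the rank-$(k+1)$ bundle that embeds $X$ in $G(k,N)$. We call $X$ *projectively normal* if the maps
$$H^0(\mathbf P^N,\mathcal O(m))\longrightarrow H^0(X,S^mE)$$
are surjective for all $m\ge0$, and *linearly normal* if this holds for $m=1$. The latter means that $X$ is not a non-trivial isomorphic projection from $G(k,N+1)$.

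**Theorem 0.1.** *Let $X\subset G(k,N)$, $1\le k\le N-1$, be smooth and irreducible of codimension $c$. Assume that*
$$c<N/2\ \text{ if }k=1,\qquad c<N-1\ \text{ if }k\ge2.$$
*Then the union of the $k$-planes of $X$ is a smooth complete intersection, and $X$ is projectively normal.*

For every $k\ge2$ and every $N>k$, even linear normality fails in codimension $N-1$ (Example 1.2). For lines we classify the boundary cases, which are the analogues of Zak's Severi varieties.

**Theorem 0.2.** *A smooth irreducible $X\subset G(1,N)$ of codimension $N/2$ fails to be linearly normal if and only if either $N=2$ and $X$ is a conic, or $N=6$ and $X$ is a projection of the octonionic sevenfold of Example 1.3.*

No classification of varieties with many linear spaces is needed. The key observation is that the families of $k$-planes of $X$ through two different points always contain two parallel members, and that this forces the union of the $k$-planes to be smooth (Lemma 2.1). The union then has so many lines that Hartshorne's conjecture can be proved for it (Proposition 2.4).

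Section 1 contains notation and examples, and section 2 the auxiliary results. Theorem 0.1 is proved in section 3 and Theorem 0.2 in section 4. Section 5 discusses what remains open.

## 1. Preliminaries.

The ground field is $\mathbf C$, and cohomology classes have rational coefficients. We write $\mathbf P^N=\mathbf P(V)$ for the space of lines in $V$. A $k$-plane is $L=\mathbf P(U)$, and the fiber of $E$ at $L$ is $U^*$.

**Notation:** For a smooth irreducible $X\subset G(k,N)$ we put
$$I=\{(L,y)\in X\times\mathbf P^N\mid y\in L\},\qquad \pi:I\to\mathbf P^N,\qquad Z=\pi(I).$$
The fiber $X_y=\pi^{-1}(y)$ lies in the Grassmannian $G(k-1,N-1)$ of $k$-planes through $y$. We denote by $I\to Z^s\to Z$ the Stein factorization. Note that $H^0(X,S^mE)=H^0(I,\pi^*\mathcal O(m))$.

We will use the following three theorems.

* (Barth, [B].) If $Z\subset\mathbf P^N$ is smooth of codimension $e$, then $H^j(\mathbf P^N)\cong H^j(Z)$ for $j\le N-2e$.
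* (Zak, [Z], Chapter I.) If moreover $Z$ is nondegenerate, no hyperplane is tangent to $Z$ along a subvariety of dimension $\ge e$.
* (Sommese, [So].) Let $X$ be a smooth connected subvariety of a Grassmannian $G$, of dimension $n$ and codimension $c$, with $r$-ample normal bundle. Then $H^j(G)\cong H^j(X)$ for $j\le n-c-r$. A globally generated bundle is $r$-ample when the map defined by its sections on the projectivized dual bundle has fibers of dimension at most $r$.

**Remark 1.1:** Let $X\subset G(k,N+1)$ be smooth. Let $Y$ be the union of $Z$ and of all the $(k+1)$-planes spanned by two members of $X$. We allow infinitely close members: a tangent vector at $\mathbf P(U)$ that has rank one as a homomorphism on $U$ determines such a $(k+1)$-plane. The projection from a point $o$ embeds $X$ in $G(k,N)$ if and only if $o\notin Y$. In particular $Y$ is closed.

**Example 1.2:** This extends to all $k$ an example given in [Ar2] for $k=N-2$. Let $A,B$ be vector spaces of dimensions $2$ and $N$. Let $B_t\subset B$, $t\in\mathbf P(A)$, be a pencil of hyperplanes with base $B'$. Consider
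$$X=\{\mathbf P(t\oplus U')\mid U'\subset B_t,\ \dim U'=k\}\subset G(k,N+1).$$
This is a smooth variety of dimension $1+k(N-1-k)$, and $Z=\bigcup_t\mathbf P(t\oplus B_t)$ is a quadric of rank four.

Suppose that two members, possibly infinitely close, span a $(k+1)$-plane. Then they have either the same $t$, or the same $U'$, which must then lie in $B'$. Their span is contained in $\mathbf P(t\oplus B_t)$ or in $\mathbf P(A\oplus B')$, so $Y=Z$. Therefore $X$ projects isomorphically to a subvariety of $G(k,N)$ of codimension $N-1$ that is not linearly normal.

**Example 1.3:** Let $\mathbf O$ be the complex octonions, and let $Q\subset\mathbf P^7$ be the quadric $z\bar z=0$. For $u\in Q$ the space $K_u=\{x\mid xu=0\}$ is maximal isotropic. The map $u\mapsto K_u$ identifies $Q$ with one of the two families of such spaces (see [B-S]), and the resulting bundle has determinant $\mathcal O_Q(-2)$. Put
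$$X_{\mathbf O}=\{\mathbf P(U)\in G(1,7)\mid x\bar z=0\text{ for all }x,z\in U\}.$$
Its lines through $z\in Q$ are the lines through $z$ in $\mathbf P(K_{\bar z})$. Hence $I$ is a $\mathbf P^2$-bundle over $Q$, the variety $X_{\mathbf O}$ is smooth of dimension seven, and $Y=Q$. So it projects isomorphically to $G(1,6)$, where it has codimension three.

By triality, $X_{\mathbf O}$ is isomorphic to the variety of lines of a five-dimensional quadric. The existence of a second $G_2$-equivariant embedding of that variety in $G(1,6)$ is noted in [B-M].

## 2. Some auxiliary results.

We begin with an elementary smoothness criterion.

**Lemma 2.1.** *Let $K$ be a projective manifold. Let $P\subset\mathbf C^N\times K$ be a smooth irreducible closed subvariety, with image $Z\subset\mathbf C^N$. If any two fibers of $P\to Z$ meet as subsets of $K$, then $Z$ is smooth.*

*Proof:* Fix $y\in Z$. Let $y_i\to y$ be smooth points of $Z$ whose tangent spaces tend to some $T$. Let $y_i'\to y$ be points of $Z$ with $y_i'\ne y_i$ and $(y_i'-y_i)/|y_i'-y_i|\to v$. We claim that $v\in T$.

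Choose $u_i\in K$ such that $(y_i,u_i)$ and $(y_i',u_i)$ both lie in $P$. We may assume $u_i\to u$. Since $P$ is smooth, the limit of secants $(v,0)$ belongs to $T_{(y,u)}P$. This space is the limit of the spaces $T_{(y_i,u_i)}P$, which project into $T_{y_i}Z$. The claim follows.

Replacing $(y_i)$ by a subsequence that converges much faster than $(y_i')$, we see that the tangent cone of $Z$ at $y$ is contained in $T$. Both have the same dimension, so they are equal as sets. Thus $T$ does not depend on the sequence.

Since smooth points are dense, the claim now shows that every limit of secants of $Z$ at $y$ lies in $T$. Hence a linear projection onto $T$ is injective on a neighborhood of $y$ in $Z$. An injective holomorphic map from a reduced pure-dimensional space to a manifold of the same dimension is an open embedding. ∎

From now on $c$ is the codimension of $X$ in $G(k,N)$, and $e$ is that of $Z$ in $\mathbf P^N$.

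**Lemma 2.2.** *Assume that $c-e<N/2$ if $k=1$, and that $c-e<N-1$ if $k\ge2$. Then $Z$ is smooth and $\pi$ has connected fibers. Moreover, the lines of $Z$ through a general point form a family of dimension at least $(N-1)/2$.*

*Proof:* Put $q=N-k$. Let $F$ be the fiber of $I\to Z^s$ over a general point $z^s$, lying above $z\in Z$. It has codimension $c-e$ in $G(k-1,N-1)$. Choose a Schubert class $\sigma_\lambda$ that appears in $[F]$, where
$$q\ge\lambda_1\ge\dots\ge\lambda_k\ge0,\qquad \textstyle\sum\lambda_i=c-e.$$
Since $\sigma_\lambda\sigma_{q-\lambda_k}\ne0$, the $k$-planes of $F$ sweep out a cone with vertex $z$ of dimension at least $N-\lambda_k$.

Suppose first that $\lambda_k=0$. Then $Z=\mathbf P^N$, and the images in $Z^s$ of the $k$-planes of $F$ cover $Z^s$. Each of them contains $z^s$ and maps injectively to $Z$. So $z^s$ is the only point above $z$. Hence $Z^s=\mathbf P^N$ and all the assertions hold.

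Suppose now that $\lambda_k\ge1$. We claim that
$$\lambda_i+\lambda_{k+1-i}\le q\quad\text{for all }i.\tag{2.1}$$
For $k=1$ this is the hypothesis. For $k\ge2$, a failure of (2.1) gives $\lambda_1+\lambda_2\ge q+1$, and then $c-e\ge q+1+(k-2)=N-1$.

The inequalities (2.1) say that $\sigma_\lambda^2\ne0$, so $[F]^2\ne0$. By specialization, every fiber of $I\to Z^s$ supports an effective cycle of class $[F]$. Over an affine chart of $\mathbf P^N$, use translations to identify all the Grassmannians $G(k-1,N-1)$. Then any two of these fibers meet. So the fibers of $\pi$ are connected, and $Z$ is smooth by Lemma 2.1.

Finally $2\lambda_k\le q\le N-1$, so the rulings of the above cone form a family of dimension at least $(N-1)/2$. ∎

We next study smooth varieties $Z\subset\mathbf P^N$ with many lines. Let $\mathcal N$ be the normal bundle of $Z$, and let $x\in Z$ be general. All the lines through $x$ are free. Hence each component $T\subset\mathbf P^{N-1}$ of their Hilbert scheme is smooth, of dimension
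$$p=N-1-\delta,$$
where $\delta$ is the degree of $\mathcal N$ on its lines.

Let $\rho:\Gamma\to T$ be the universal line. Let $\Gamma_0$ be the section contracted to $x$, and $\Gamma_\infty$ the section cut by a hyperplane not containing $x$. If $H$ and $h$ are the hyperplane classes of $Z$ and $T$, then $H=\Gamma_\infty=\Gamma_0+\rho^*h$ on $\Gamma$. We omit pull-backs from $Z$ to $\Gamma$ from the notation. The use of lines of extreme splitting type in the next lemma goes back to [B-V].

**Lemma 2.3.** *Let $\mathcal G$ be a bundle of rank $g$ on $Z$, of degree $\gamma$ on the lines of $T$. Let $j$ be the smallest degree of a summand of $\mathcal G$ on any of these lines. Then $\mathcal G^*(j)$ has a nowhere vanishing section on $\rho^{-1}(T')$, for some subvariety $T'\subset T$ of codimension at most $\gamma-jg$.*

*Proof:* The bundle $\mathcal G^*(j)(-\Gamma_0)$ has no sections on any line. So its $R^1\rho_*$ is a vector bundle of rank $\gamma-jg$, compatible with base change.

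Take a nonzero section of $\mathcal G^*(j)$ on one line, and let $\nu\ne0$ be its value at $x$. The obstruction to extending $\nu$ from $\Gamma_0$ is a section of that vector bundle, and its zero locus is nonempty. Let $T'$ be a component of this locus. Over $T'$ the vector $\nu$ extends. The extension has no zeros, because all the summands of $\mathcal G^*(j)$ on each line have degree $\le0$. ∎

The following is Hartshorne's conjecture for Fano manifolds of index at least $(N+2)/2$, a range considered in [I-R], §6. Its last step, which obtains the equations from Riemann–Roch, follows the same pattern as Fedorov's proof for varieties of degree less than their dimension ([F], §§3–4).

**Proposition 2.4.** *Let $Z\subset\mathbf P^N$ be smooth and irreducible. Suppose that its lines through a general point form a nonempty family of dimension at least $N/2-1$. Then $Z$ is a complete intersection.*

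*Proof:* We may assume that $Z$ is nondegenerate, of codimension $e\ge1$. Choose $T$ with $2\delta\le N$. Whenever $\gamma-jg\le\delta-e$ in Lemma 2.3, the cone swept out by $T'$ has dimension at least
$$p+1-(\delta-e)=N-2\delta+e\ge e.\tag{2.2}$$

*Step 1: the Chern classes of $\mathcal N$ are multiples of powers of $H$.* Apply Lemma 2.3 to $\mathcal N$. We have $j\ge1$, since $\mathcal N^*(1)\subset V^*\otimes\mathcal O$. If $j=1$, the section obtained is a hyperplane tangent to $Z$ along a cone of dimension $\ge e$, against Zak's theorem. So $j\ge2$, and therefore $\delta\ge2e$ and $N\ge4e$. By Barth's theorem we can write
$$c(\mathcal N)=\prod_{i=1}^e(1+d_iH),\qquad d_i\in\mathbf C,\qquad\sum d_i=\delta.$$

*Step 2: the $d_i$ are positive integers.* The sheaves $R_0=R^1\rho_*\mathcal N^*$ and $R_1=R^1\rho_*\mathcal N^*(1)$ are vector bundles of ranks $\delta-e$ and $\delta-2e$, both at most $p$. Restricting $\mathcal N^*(1)$ to $\Gamma_\infty$ and to $\Gamma_0$ gives exact sequences
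$$0\to\mathcal N^*(1)|_{\Gamma_\infty}\to R_0\to R_1\to0,\qquad 0\to\mathcal O_T^{\,e}\to R_0(h)\to R_1\to0.$$
For a bundle $R$ of rank $r\le p$ on $T$, consider the monic polynomial
$$\chi_R(u)=\sum_{i=0}^r\frac{c_i(R)h^{p-i}}{h^p}\,u^{r-i}.$$
The two sequences give $\chi_{R_0}(u)=\chi_{R_1}(u)\prod(u+1-d_i)$ and $\chi_{R_0}(u+1)=u^e\chi_{R_1}(u)$. Hence
$$u^e\chi_{R_0}(u)=\chi_{R_0}(u+1)\prod_{i=1}^e(u+1-d_i).$$
Counting the roots of both sides in each class of $\mathbf C/\mathbf Z$, we see that all the $d_i$ are integers.

If $\chi_{R_0}$ has integer roots, let $u_0$ be the smallest one. Then $u_0-1$ is a root of the left-hand side, so $u_0=1$. Thus the left-hand side has no negative integer root, and $d_i\ge1$. We order these numbers so that $d_1\le\dots\le d_e$.

*Step 3: the equations.* Let $Z'$ be a smooth complete intersection of type $(d_1,\dots,d_e)$. The self-intersection formula gives $\deg Z=\prod d_i$, so $Z$ and $Z'$ have the same Hilbert polynomial by Riemann–Roch. Both are Fano, since $\delta\le N$. Kodaira vanishing and the projective normality of $Z'$ then give
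$$h^0(\mathcal I_Z(t))\ge h^0(\mathcal I_{Z'}(t))\quad\text{for all }t\ge0.\tag{2.3}$$

We construct inductively forms $f_1,\dots,f_s$ of degrees $d_1,\dots,d_s$, vanishing on $Z$, with two properties. First, their differentials define a surjection $\mathcal N\to\bigoplus_{i\le s}\mathcal O(d_i)$. Second, its kernel $\mathcal N_s$ is ample on the lines through a general point.

Given such forms, let $Z_s$ be their zero scheme. It is smooth of codimension $s$ along $Z$, and each of its components meets $Z$. Hence it is an integral complete intersection. For $s=e$ it equals $Z$, which will finish the proof.

Let $s<e$. By (2.3) there is a form $f$ of degree $d_{s+1}$ vanishing on $Z$ but not on $Z_s$. If $\mu$ is the order of $f|_{Z_s}$ along $Z$, we get a nonzero section of $S^\mu\mathcal N_s^*\otimes\mathcal O(d_{s+1})$. Take $x$ general, so that this section does not vanish at $x$, and apply Lemma 2.3 to $\mathcal N_s$.

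Since $j\ge1$, the bound (2.2) applies. So the top Chern class $\prod_{i>s}(j-d_i)\,H^{e-s}$ of $\mathcal N_s^*(j)$ vanishes on the universal line over $T'$, whose image has dimension $\ge e$. Hence $j=d_i$ for some $i>s$, and in particular $j\ge d_{s+1}$.

On the other hand, restricting our section to a line of $T$ gives $\mu j\le d_{s+1}$. Therefore $\mu=1$ and $j=d_{s+1}$. It follows that $df\in H^0(\mathcal N_s^*(d_{s+1}))$ has no zeros on the cone swept out by $T$, which has dimension $N-\delta$.

If the zero locus of $df$ were nonempty, it would have dimension at least $N-2e$. It would then meet that cone, because $\delta+2e\le2\delta\le N$. So $df:\mathcal N_s\to\mathcal O(d_{s+1})$ is surjective. It splits on the lines through $x$, because $j=d_{s+1}$, so its kernel is ample on them. We can take $f_{s+1}=f$. ∎

## 3. The main theorem.

The following statement contains Theorem 0.1.

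**Theorem 3.1.** *Let $X\subset G(k,N)$ be smooth and irreducible of codimension $c$, and let $e$ be the codimension of the union $Z$ of its $k$-planes. Assume that $c-e<N/2$ if $k=1$, and that $c-e<N-1$ if $k\ge2$. Then $Z$ is a smooth complete intersection, and $\bigoplus_mH^0(X,S^mE)$ is its homogeneous coordinate ring. In particular, $X$ is projectively normal.*

*Proof:* By Lemma 2.2, $Z$ is smooth and satisfies the hypothesis of Proposition 2.4. So it is a complete intersection. The same lemma shows that $\pi$ has connected fibers, whence $\pi_*\mathcal O_I=\mathcal O_Z$. Therefore
$$H^0(X,S^mE)=H^0(I,\pi^*\mathcal O(m))=H^0(Z,\mathcal O_Z(m)).$$
We conclude because smooth complete intersections of positive dimension are projectively normal. ∎

## 4. Severi varieties in Grassmannians of lines.

Let $X\subset G(1,N)$ be smooth, irreducible, of codimension $N/2$ and not linearly normal. Write $N=2p+2$, so that $n=\dim X=3p+1$.

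If $p=0$, then $X$ is a plane curve of some degree $d$. Linear normality fails exactly when $H^1(T_{\mathbf P^2}(-1-d))\ne0$, that is, when $d=2$ (see [Ar2]). We assume from now on that $p\ge1$.

By Theorem 3.1 the lines of $X$ fill $\mathbf P^N$. An extra section of $E$ embeds $X$ in $G(1,N+1)$, with $\mathbf P^{N+1}=\mathbf P(V')$. *In this section $\pi$, $Z$, $X_y$ and $Y$ refer to this new embedding.* Thus $Z$ is a hypersurface of degree $D\ge2$, the general fiber of $\pi$ has dimension $p$, and $Y\ne\mathbf P^{N+1}$.

Let $W$ be the vertex of $Z$, possibly empty. On $I$ we put $a=\pi^*H$ and $b=c_1(E)-a$. The class $b$ restricts to the hyperplane class on each $X_y\subset\mathbf P^N$. We will prove that $Z$ is smooth, and then that it is a six-dimensional quadric.

**Lemma 4.1.** *(i) Let $T\subset I$ be irreducible of codimension $d$, with $2d\le p$. Then $\pi(T)$ has codimension at most $d$ in $Z$. If equality holds, $[T]$ is a multiple of $a^d$.*

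*(ii) No hyperplane of $\mathbf P^{N+1}$ contains all the lines of a divisor of $X$.*

*Proof:* Let $\mathcal M$ be the normal bundle of $X$ in $G(1,N)$. It is generated by $\operatorname{End}V$, and the associated map sends a conormal vector $\xi:V/U\to U$ to the corresponding endomorphism of $V$.

If $\xi$ has rank two, it determines $U$. If it has rank one, its fiber consists of lines through the point $\operatorname{Im}\xi$, and $\mathcal M^*$ has a nowhere vanishing section on that fiber. But $c_{p+1}(\mathcal M)=[X]|_X$, and on the lines through a point $[X]$ restricts to a positive multiple of $b^{p+1}$. So the fiber has dimension at most $p$.

Hence $\mathcal M$ is $p$-ample. By Sommese's theorem, $H^j(X)$ comes from the Grassmannian for $j\le p$.

In (i) we can therefore write $[T]=\sum t_ia^ib^{d-i}$. Let $i$ be the first index with $t_i\ne0$. Since $a^{N+1}=0$,
$$[T]\,a^{N-i}b^{p-d+i}=t_i\,a^Nb^p\ne0.$$
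So $\pi(T)$ has codimension at most $i\le d$, and (i) follows.

For (ii), let $\Delta$ be such a divisor. It is disjoint from $X_z$ for general $z\in Z$. If $p\ge2$ this is impossible, since $H^2(X)$ has rank one.

For $p=1$ we use the method of [A-C]. In $G(1,4)$ we have $[X]=\alpha\sigma_2+\beta\sigma_{11}$ with $\alpha>0$ and $\beta\ge0$. The lines of $\Delta$ do not fill $\mathbf P^4$, so $[\Delta]=u\sigma_{21}$ with $u>0$. The self-intersection formula gives
$$u^2=\alpha\,\Delta^2\sigma_2+\beta\,\Delta^2\sigma_{11},$$
where the products on the right are taken in $X$.

On the surface of $I$ lying over a general line of $\mathbf P^4$ we have $a\ne0$ and $a^2=a\Delta=0$. The Hodge index theorem gives $\Delta^2\sigma_2\le0$. Now consider the surface of lines of $X$ contained in a general hyperplane. Its components are algebraically equivalent by monodromy, and the Hodge index theorem on each of them gives $(\alpha+\beta)\Delta^2\sigma_{11}\le u^2$. We get $u^2\le\beta u^2/(\alpha+\beta)$, which is absurd. ∎

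**Lemma 4.2.** *Over $Z\setminus W$ all the fibers of $\pi$ have dimension $p$, and $Z\setminus W$ is smooth.*

*Proof:* Let $y\in Z\setminus W$. A general line through $y$ contains another point $y'\in Z$ and a point $o\notin Y$. Projection from $o$ maps $X_y$ and $X_{y'}$ to disjoint subsets of a $\mathbf P^{2p+1}$. Since $\dim X_{y'}\ge p$, we get $\dim X_y=p$.

Call a point *special* if it is a vertex of a hypersurface component of $Y$. The special points lie in finitely many hyperplanes. We need two observations.

(A) *If $X_y$ is disconnected, then $y$ is special.* Indeed, $X_y$ contains two disjoint irreducible $p$-folds. Their join has dimension $2p+1$, so the cone over it with vertex $y$ is a hypersurface contained in $Y$.

(B) *Let $\Phi\subset X_y$ be a fiber of $I\to Z^s$. Suppose that $\operatorname{Coker}(d\pi)|_\Phi$ has a trivial quotient of rank $j\in\{2,3\}$. Then $j=2$ and $y$ is special.*

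To see this, let $\mathcal M'$ be the normal bundle of $X$ in $G(1,N+1)$, which has rank $p+3$. On $I$ consider the natural map
$$\theta:\operatorname{Hom}(U/y,V'/U)\to\mathcal M'.$$
At each point its kernel is the tangent space of $X_y$, and its cokernel is that of $d\pi$. So on $\Phi$ it takes values in the kernel $\mathcal K$ of $\mathcal M'\to\mathcal O^j$. Each $o\in V'$ thus gives a section of $\mathcal K(-b)$. If this section vanishes somewhere, then $o$ lies on a line of $X_y$ or in the span of two infinitely close lines of $X_y$.

The set $\Phi$ supports a cycle equivalent to a general fiber $F$ of $I\to Z^s$. On $F$, the bundle $\mathcal M'$ is an extension of $\mathcal O$ by $N_{F/\mathbf P^N}$. So the degree of $c_p(\mathcal K(-b))$ on that cycle is
$$\int_Fc(\mathcal M'(-b))(1-b)^{-j}=\int_Fc(N_{F/\mathbf P^N}(-1))(1-b)^{1-j}.$$
This is positive, since $N_{F/\mathbf P^N}(-1)$ is globally generated.

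As $\mathcal K$ has rank $p+3-j$, any $4-j$ sections of $\mathcal K(-b)$ are dependent somewhere. For $j=3$ this gives $Y=\mathbf P^{N+1}$, which is false. For $j=2$ it shows that every line of $\mathbf P^{N+1}$ meets a cone with vertex $y$ contained in $Y$. This proves (B).

By (A), the general fiber of $\pi$ is connected, so $\nu:Z^s\to Z$ is the normalization. Suppose that $S\not\subset W$ is a component of the singular locus of $Z$, and let $y\in S$ be general. We distinguish three cases according to the codimension of $S$ in $Z$.

*Codimension one.* Suppose that $y$ has two preimages in $Z^s$. For a dense set of $y\in S$, the cone in (A) is the same component of $Y$. Its vertex contains $S$, so it is a hyperplane. It contains $p$-dimensional families of lines of $X$ through these points $y$, hence a family of dimension at least $(N-1)+p-1=n-1$. This contradicts Lemma 4.1(ii).

So $\nu^{-1}(S)\to S$ is birational, and $d\nu$ has a kernel transversal to $\nu^{-1}(S)$. By (B), $y$ is special, so some linear form vanishes on $S$. On $Z^s$ this form vanishes doubly along $\nu^{-1}(S)$. Its divisor on $I$ thus has a multiple component. That divisor has degree one on the fibers of $I\to X$, so the multiple component is the preimage of a divisor of $X$. This contradicts Lemma 4.1(ii) again.

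The hypersurface $Z$ is therefore normal. Being equidimensional over $Z\setminus W$, the map $\pi$ is open there.

*Codimension at least three.* The Jacobian ideal has height at least three at $y$, so the fiber of its blow-up over $y$ has dimension at least two. Hence there are three independent limits of tangent hyperplanes at $y$. By openness, each of them contains the image of $d\pi$ at every point of $X_y$. This contradicts (B).

*Codimension two.* Suppose that $d\pi$ has rank at least $N-1$ at some point of $X_y$. A general $N$-dimensional smooth germ through that point, with local ring $\mathcal B$, is finite over the normal analytic local ring $\mathcal A=\mathcal O_{Z,y}$. Moreover, some $u_1,\dots,u_{N-1}\in\mathcal A$ are part of a coordinate system of $\mathcal B$. By the trace, $\mathcal A/(u)$ is a direct summand of the discrete valuation ring $\mathcal B/(u)$. So it is normal of dimension one, and $\mathcal A$ is regular, a contradiction.

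Thus $d\pi$ has rank at most $N-2$ along $X_y$. Fix a linear map $\ell:\mathbf C^{N+1}\to\mathbf C^{N-2}$ on an affine chart, dominant on $S$. As $y$ is general, $\ell\circ\pi$ is a submersion along $X_y$. So $\operatorname{Coker}(d\pi)|_{X_y}\cong\operatorname{Ker}\ell\otimes\mathcal O$ is trivial of rank three, against (B). ∎

We now know that $Z$ is a cone with vertex $W$ over a smooth hypersurface $Z_0$. Put
$$w=\dim W\ge-1,\qquad m=\dim Z_0=N-1-w\ge1,\qquad h=\lfloor m/2\rfloor.$$
The second fundamental form of $Z_0$ is nondegenerate at a general point, and the linear subspaces of $Z_0$ have dimension at most $h$. Since $Z$ is a component of $Y$, we also have:

(∗) *If an irreducible family of planes contained in $Y$ covers a dense subset of $Z$, then all its planes lie in $Z$.*

Let $F=X_z$ for a general $z\in Z$. By (∗), any two lines of $F$ span a plane of $Z$. So the span of $F$ is isotropic for the second fundamental form of $Z$. Consequently, the projection from $\langle W,z\rangle$ is given on $F$ by $h$ linear forms.

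**Lemma 4.3.** *The vertex $W$ is empty.*

*Proof:* Assume that it is not, so that $h\le p$. The common zeros of the $h$ forms are the lines of $F$ that meet $W$. They form a nonempty set of codimension $h'\le h$ in $F$. So $X$ contains an irreducible family of dimension $n-h'$ whose lines meet $W$ and cover $Z$.

Let $T\subset I$ be the closure of the set of pairs $(L,L\cap W)$, with $L$ general in this family. It has codimension $h'+1$, while $W$ has codimension $m+1>h'+1$ in $Z$. Lemma 4.1(i) gives $2(h'+1)\ge p+1$. We claim that
$$2(m-h)\ge p+1.\tag{4.1}$$

This is clear unless $m=2h$, $h'=h$ and $m\le p$. In that case the $h$ forms are algebraically independent on $F$. So the lines of $F$ project onto a dense subset of an $h$-plane $\Pi\subset Z_0$.

The map $\pi$ is flat over $Z\setminus W$. By Lemma 4.1(i), the closure of the pull-back of $\langle W,\Pi\rangle\setminus W$ has class proportional to $a^h$. Regard $Z_0$ as a general linear section of $Z$, and restrict to $\pi^{-1}(Z_0)$. Since $\pi^*$ is injective on $H^*(Z_0)$, we get $[\Pi]=H^h/D$. Then $\Pi^2=1/D$ is not an integer. This proves (4.1).

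Now let $y\in\pi(T)$ be general, and let $B$ be a component of the fiber of $T$ over $y$. Let $S\subset Z_0$ be the closure of the projection from $W$ of the lines of $B$. The pairs $(y,B)$ form an irreducible family, and the varieties $S$ cover a dense subset of $Z_0$. By (∗) the secant lines of $S$ lie in $Z_0$. So the tangent spaces of $S$ are isotropic, and $\dim S\le h$. Therefore
$$n-h-w\le n-h'-\dim\pi(T)=\dim B\le\dim S+w\le h+w.$$

Since $n=3p+1$ and $w=2p+1-m$, the inequality between the two ends is the opposite of (4.1). So equality holds throughout. This means that $\pi(T)=W$, that $\dim S=h$, and that $B$ consists of all the lines through $y$ in the cone over $S$ with vertex $W$.

As $h<m$, the variety $S$ must move. So $w\ge1$, and two general pairs $(y,B)$, $(y',B')$ give $S\ne S'$. The line $L=\langle y,y'\rangle$ belongs to both $B$ and $B'$. Take a third point $y''\in L$.

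Moving $L$ inside $B$ and inside $B'$, we see that the image of $d\pi$ at $(L,y'')$ projects from $W$ onto a linear space containing $S$ and $S'$. That image lies in the tangent cone of $Z$ at $y''$, so the linear space lies in $Z_0$. Its dimension is then at most $h$, which forces $S=S'$. This is a contradiction. ∎

*Proof of Theorem 0.2:* By Example 1.3, it only remains to identify $X$ when $p\ge1$. We have shown that $Z$ is smooth, so $h=p+1$ and $F$ is a linear $\mathbf P^p$. Thus a $(p+1)$-plane $\Pi\subset Z$ passes through the general point of $Z$.

The bundle $N_{\Pi/Z}$ is the kernel of a surjection $\mathcal O(1)^{p+2}\to\mathcal O(D)$, given by a regular sequence of forms of degree $D-1$. Since $\Pi$ moves, this sequence has a linear syzygy. Hence $D=2$.

By flatness all the fibers of $\pi$ are linear. So $I=\mathbf P(\mathcal S/\mathcal O_Z(-1))$ for a maximal isotropic subbundle $\mathcal S\subset V'\otimes\mathcal O_Z$, of rank $p+2$. Write $c_1(\mathcal S)=sa$. From $V'/\mathcal S\cong\mathcal S^*$ we get $\operatorname{ch}_2\mathcal S=0$. Computing the tangent bundle of $I$ from its two fibrations, we find
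$$\operatorname{ch}T_X+\exp(a-b)+\exp(b-a)+2=(N+2)\exp(a)-\exp(2a)+\operatorname{ch}(\mathcal S)\exp(b).$$

The left-hand side is invariant under the automorphism of $H^*(I)$ over $H^*(X)$ that exchanges $a$ and $b$. The terms of degrees one and two on the right are
$$(N+s)a+(p+2)b\qquad\text{and}\qquad p\,a^2+s\,ab+\tfrac{p+2}2\,b^2.$$
Neither $a-b$ nor $a^2-b^2=(a-b)c_1(E)$ is zero. Therefore $s=-p$ and $p=(p+2)/2$. So $p=2$, $N=6$ and $\det\mathcal S=\mathcal O(-2)$.

Identify $V'$ with $\mathbf O$ and $Z$ with $Q$, in such a way that the fibers of $\mathcal S$ belong to the family of the $K_u$. Comparing determinants, $\mathcal S_z=K_{\psi(z)}$ for a linear map $\psi$ with no zeros on $Q$.

Since $z\in\mathcal S_z$, we have $z\psi(z)=(z\bar z)u$ for a fixed $u\in\mathbf O$, that is, $\psi(z)=\bar zu$. The absence of zeros shows that $u$ is invertible. The Moufang identity gives
$$x(\bar zu)=\big((xu)(u^{-1}\bar z)\big)u.$$
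So $x\in\mathcal S_z$ if and only if $(xu)\overline{(zu)}=0$. Hence right multiplication by $u$ carries $X$ onto $X_{\mathbf O}$. ∎

## 5. Remarks and questions.

Proposition 2.4 is optimal. The Segre varieties $\mathbf P^1\times\mathbf P^r\subset\mathbf P^{2r+1}$ with $r\ge2$, the Grassmannian $G(1,4)\subset\mathbf P^9$ and the spinor tenfold in $\mathbf P^{15}$ are not complete intersections. In all of them the lines through a point form a family of dimension $(N-3)/2$.

Theorem 0.1 concerns the universal bundle, which is the one that governs projections between Grassmannians. It does not assert that $X$ itself is a complete intersection, nor that its Plücker embedding is projectively normal.

For $k\ge2$, Theorem 0.1 and Example 1.2 show that the least codimension of a smooth projected subvariety of $G(k,N)$ is exactly $N-1$. We have not classified the varieties that attain it. For $k=N-2$ this was done in [Ar2].

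For lines the situation resembles that of projective space. The inequality is sharp, but it is attained only twice, and we do not claim that it is the best one for large $N$. The sevenfold of Example 1.3 has dimension $N+1$. There are also projected examples of dimension $N$: the $G_2$ fivefold in $G(1,5)$, formed by the lines of $X_{\mathbf O}$ in the imaginary octonions, and the family of lines of the sixteen-dimensional Severi variety, in $G(1,25)$. We know of nothing larger.

**Question 5.1:** Is every smooth irreducible subvariety of $G(1,N)$ of dimension at least $N+2$ linearly normal?
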